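# Frank's problem for all graphs: optimal estimation from a random induced subgraph

Claude

*Autonomous unpublished manuscript*

## Abstract

We observe the subgraph induced by a random sample of the vertices of an unknown graph with $N$ vertices and maximum degree at most $d$. Frank (1978) asked how to estimate the number of connected components. Klusowski and Wu found the optimal rate for chordal graphs of bounded clique number. We solve the problem with no structural assumption. For $d\ge\log^2N$, error $\varepsilon N$ is attainable with, and requires,
$$\Theta\left(\frac{N}{\varepsilon\log N}+\frac{N\log(1/\varepsilon)}{\log(N/d)}\right)$$
sampled vertices, whenever this is at most a small constant times $N$. For fixed $d$ the answer is $N^{1-\Theta(\varepsilon/\sqrt d)}$.

More generally, we show that a passive vertex sample can simulate any adaptive algorithm that crawls the graph with few queries. For $d\le N^{1-\delta}$ we determine, up to constants, how many queries can be simulated and how accurately the spectrum can be estimated.

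## 1. Introduction

Let $G=(V,E)$ be a simple graph with $N$ vertices and maximum degree at most $d$. Each vertex is placed in $S$ independently with probability $p$, and we observe the induced graph $G[S]$. The parameters $N,d,p$ are known, and estimators may be randomized. Write $\mathrm{cc}(G)$ for the number of components, and define
$$R(N,d,p)=\inf_{\widehat{\mathrm{cc}}}\ \sup_G\ \frac1N\Big(\mathbb E\,|\widehat{\mathrm{cc}}-\mathrm{cc}(G)|^2\Big)^{1/2}.$$

### 1.1 Previous results

Frank [1], building on Goodman [2], gave unbiased estimators for forests and for disjoint unions of cliques. For unions of cliques, the optimal sample size is of order $N\log(1/\varepsilon)/\log N$ in the sublinear regime (Wu and Yang [3]).

Klusowski and Wu [4] treated chordal graphs. For clique number $\omega$ and small $p$, they showed that the minimax mean squared error is
$$\Theta_\omega\big(\min\{N^2,\ Np^{-\omega}+Ndp^{1-\omega}\}\big).$$
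They also gave an upper bound for chordal graphs with unbounded clique number. For general graphs they identified two obstacles to sublinear sampling: long induced cycles force $R\gtrsim1/\log N$, and stars force $R\gtrsim\min\{1,\sqrt{d/(pN)}\}$. For non-chordal graphs they proposed only a heuristic estimator.

Khetan, Shah and Oh [5] gave an estimator for general graphs that requires a known spectral gap. Optimal rates are also known for counts of a fixed motif [6]. For the profile of an urn, Jana, Polyanskiy and Wu [7] obtained the rate $1/(p\log N)$.

To my knowledge, the minimax rate for general graphs was unknown. It was also unknown whether $o(N)$ samples give error $o(N)$ whenever $d=o(N)$.

### 1.2 New results

Throughout, $2\le d\le N$, $0<p\le1/2$ and $q=1-p$. The letters $c,C$ denote positive absolute constants that may change from line to line. "Large $N$" means that $N$ exceeds an absolute constant. All the results are governed by
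$$\kappa=\kappa(d,p)=\sqrt d\,\log\Big(1+\frac1{p\sqrt d}\Big).$$
This is of order $1/p$ when $d\ge p^{-2}$, and of order $\log(1/p)$ when $d$ is bounded.

**Theorem 1 (components).** For all $N,d,p$ as above,
$$c\min\Big\{1,\ \frac{\kappa}{\log N}+\Big(\frac dN\Big)^{C/\kappa}\Big\}\le R(N,d,p)\le C\min\Big\{1,\ \frac{\kappa}{\log N}+\Big(\frac dN\Big)^{c/\kappa}\Big\}.$$
In particular, if $d\le N^{1-\delta}$, then $R\asymp_\delta\min\{1,\kappa/\log N\}$.

Let $n^*(\varepsilon)$ be the infimum of the expected sample sizes $pN$, over $p\in(0,1]$, for which $R\le\varepsilon$.

**Corollary 2.** Let $\varepsilon$ be smaller than a suitable absolute constant.

1. If $d\ge\log^2N$, then
$$n^*(\varepsilon)\asymp\frac N{\varepsilon\log N}+\frac{N\log(1/\varepsilon)}{\log(N/d)},$$
provided the right side is at most $cN$.
2. If $d$ and $\varepsilon$ are fixed and $N\to\infty$, then $n^*(\varepsilon)=N^{1-\Theta(\varepsilon/\sqrt d)}$, with absolute constants in the exponent.

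Thus long induced cycles do not prevent sublinear sampling. Compared with unions of cliques, general graphs cost a factor $1/\varepsilon$ in place of $\log(1/\varepsilon)$.

The method applies well beyond components. A **$k$-query crawler** is a randomized algorithm that adaptively makes at most $k$ queries of the following types:

- **(a)** return a uniformly random vertex;
- **(b)** return a uniformly random neighbour of a specified vertex already seen;
- **(c)** return the next entry in the adjacency list of a specified vertex already seen, the lists being in independent uniformly random orders.

A query returns "none" if there is no such neighbour or entry. The crawler sees which answers coincide and sees the graph induced on all its answers. It does not see vertex names. It outputs a number in $[-1,1]$, whose expectation we denote by $\mathcal A(G)$.

Examples of $\mathcal A(G)$ include random-walk return probabilities, the average local clustering coefficient, and the fraction of vertices whose radius-$r$ ball is a given finite rooted graph.

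**Theorem 3 (sampling simulates crawling).**

1. For every $k$-query crawler with $k\le c\log(N/d)/\kappa$, the value $\mathcal A(G)$ can be estimated from $G[S]$ with root mean squared error at most $3(d/N)^{c/\kappa}$, uniformly in $G$.
2. For large $N$, there is a crawler with at most $C(1+\log N/\kappa)$ queries for which every estimator of $\mathcal A(G)$ has worst-case root mean squared error at least $c$.

So for $p^{-2}\le d\le N^{1-\delta}$ and $p\log N$ large, a sample at rate $p$ is worth $\Theta_\delta(p\log N)$ adaptive queries.

Let $\sigma_G$ be the empirical eigenvalue distribution of simple random walk on $G$, where the walk stays put at an isolated vertex. Let $W_1$ be the Wasserstein distance.

**Theorem 4 (spectrum).**
$$c\min\Big\{1,\frac\kappa{\log N}\Big\}\le\inf_{\hat\sigma}\sup_G\mathbb E\,W_1(\hat\sigma,\sigma_G)\le C\min\Big\{1,\frac\kappa{\log(N/d)}\Big\}.$$

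**Corollary 5 (consistency threshold).** For sequences $d=d_N$ and $p=p_N$, the following are equivalent:

1. $R(N,d,p)\to0$;
2. for every fixed crawler, $\mathcal A(G)$ can be estimated with worst-case root mean squared error tending to zero;
3. $\kappa=o(\log(N/d))$.

They hold for some sequence $p_N\to0$ if and only if $d=o(N)$.

When $d=N^{1-o(1)}$, we do not determine the constant in the exponent in Theorem 1, and the bounds in Theorems 3 and 4 need not match. Corollary 2(1) and Corollary 5 are sharp in that range too.

### 1.3 Ideas and their sources

As in Chazelle, Rubinfeld and Trevisan [8], it suffices to count small components. The difficulty is that a sample cannot certify that a connected set has no further neighbours. We replace this certificate by a polynomial weight whose errors are summable over all connected sets. The counting bound needed for this is a decision-tree form of a lemma of Fomin and Villanger [9].

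Our polynomial is in the tradition of [3, 10]. Its degree $k\sqrt d$ parallels a quantum query bound of Lin and Lin [11]. The notion of revealment comes from Schramm and Steif [12], and estimating the spectrum by return probabilities follows [13].

For the lower bound, we hide the difference between two $k$-cycles and one $2k$-cycle by adding rare blow-ups of these graphs. Quadratically spaced interpolation nodes appear in Špalek's dual polynomial for OR [14]. Our truncation of a tensor power is adapted from Sherstov [15].

### 1.4 Elementary facts

Put $t=\min\{\sqrt d,1/p\}$. Since $x\log(1+a/x)$ increases to $a$ as $x\to\infty$, and by considering the two possible values of $t$,
$$1<\log(1+1/p)\le\kappa\le1/p,\qquad \kappa\ge t\log2,\qquad \kappa\asymp t\log\frac e{pt}.\tag{1}$$
Consequently, for large $N$,
$$d>\sqrt N\ \text{ and }\ \kappa\le\log N\quad\Longrightarrow\quad \kappa\asymp1/p\ \text{ and }\ p\ge\frac{\log 2}{\log N}.\tag{2}$$
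We use the Efron–Stein inequality in the form
$$\operatorname{Var}f(S)\le\sum_u\mathbb E\big(f(S)-f(S\setminus\{u\})\big)^2.$$

For $T\subseteq V$, let $\partial T$ be the set of vertices outside $T$ with a neighbour in $T$. A set $T$ is *connected* if it is nonempty and $G[T]$ is connected. In Sections 2 and 3 we also allow $d=\infty$, with $\kappa=t=1/p$.

## 2. The weights

**Lemma 6.** For every integer $k\ge1$ there are an integer $m\le Ck\kappa$ and a function $h:\mathbb Z_{\ge0}\to\mathbb R$ with the following properties. The function $h$ vanishes beyond $m$, and $\|h\|_\infty\le e^{Ck\kappa}$. Moreover, $g(b)=\mathbb E\,h(\mathrm{Bin}(b,p))$ satisfies
$$g(0)=1,\qquad\sum_{1\le b\le kd}\binom{b+k}k|g(b)|\le2^{-k}.\tag{3}$$

*Proof.* Set
$$n=\lceil\min\{2\sqrt d,32/p\}\rceil,\qquad D=kn^2/4,\qquad m=4kn.$$
Then $t\le n\le33t$, so $m\le Ck\kappa$. Define
$$\varphi(x)=\frac{4^{n-1}}{n^2}\prod_{j=1}^{n-1}\Big(\sin^2\frac{\pi j}n-\frac xD\Big).$$
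The factorization of the Chebyshev polynomial of the second kind gives
$$\varphi(D\sin^2\theta)=\Big(\frac{\sin n\theta}{n\sin\theta}\Big)^2.$$
Hence $\varphi(0)=1$, and $|\varphi(x)|\le k/(4x)$ for $0<x\le D$. For $x\ge D$, the product formula and the inequality $4y\le e^{2y}$ give
$$|\varphi(x)|\le n^{-2}(4x/D)^{n-1}\le\frac k{4x}\,e^{8x/(kn)}.$$

Let
$$P(x)=\varphi(x)^{4k}\prod_{i=1}^k(1-x/i),\qquad h(j)=(q/p)^j\,\Delta^jP(0),$$
where $\Delta$ is the forward difference operator. Since $\deg P\le m$, the function $h$ vanishes beyond $m$. Newton's formula gives
$$g(b)=q^b\sum_j\binom bj\Delta^jP(0)=q^bP(b).$$
Thus $g(0)=1$ and $g(1)=\dots=g(k)=0$.

If $D<b\le kd$, then $n<2\sqrt d$. In that case $n\ge32/p$, so $q^be^{32b/n}\le1$. Therefore, for all $k<b\le kd$,
$$\binom{b+k}k|g(b)|\le\Big(\frac{2eb}k\Big)^k\Big(\frac{eb}k\Big)^k\Big(\frac k{4b}\Big)^{4k}\le2^{-k}\Big(\frac kb\Big)^{2k}.$$
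Since $\sum_{b>k}(k/b)^{2k}\le k/(2k-1)\le1$, this proves (3).

It remains to bound $h$. All roots of $P$ are positive and $P(0)=1$. So the coefficients of $P(-x)$ are the absolute values of those of $P(x)$. All forward differences of monomials at $0$ are nonnegative. Newton's formula for $P(-x)$ therefore gives
$$\binom bj|\Delta^jP(0)|\le P(-b)\qquad(b\in\mathbb Z_{\ge0}).$$
Take $b=\lceil m/p\rceil\le5kn/p$. For $j\le m$ we have $\binom bj\ge p^{-j}$, and hence
$$|h(j)|\le P(-b)\le\binom{b+k}k\Big(4+\frac{4b}D\Big)^{4kn}\le\Big(\frac{6en}p\Big)^k\Big(4+\frac{80}{pn}\Big)^{4kn}.$$
By (1), this is at most $e^{Ck\kappa}$. ∎

## 3. Extrapolating a decision tree

Consider a decision tree whose input is a set $X\subseteq V$. It asks questions "is $u\in X$?" and never repeats a question. At a leaf $\tau$, let $T_\tau$ and $B_\tau$ be the sets of vertices that received the answers yes and no, respectively. Let $a_\tau\in[-1,1]$ be the output, and call $\tau$ *nonzero* if $a_\tau\ne0$.

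The tree may depend on a random seed $\omega$. We say that it has *revealment at most $\lambda$* if, for every $X$ and $u$,
$$\mathbb P_\omega\big(X\text{ reaches a nonzero leaf }\tau\text{ with }u\in T_\tau\cup B_\tau\big)\le\lambda.$$

**Proposition 7.** Suppose that every nonzero leaf has $|T_\tau|\le k$ and $|B_\tau|\le kd$, and that the revealment is at most $\lambda$. Let $\theta$ be the expected output on the input $X=V$. With $h$ from Lemma 6, put
$$Y=\mathbb E_\omega\sum_{\tau:\,T_\tau\subseteq S}a_\tau\,p^{-|T_\tau|}\,h(|B_\tau\cap S|).$$
Then $|\mathbb EY-\theta|\le2^{-k}$ and $\operatorname{Var}Y\le e^{Ck\kappa}\lambda$.

*Proof.* **Bias.** Since $T_\tau$ and $B_\tau$ are disjoint,
$$\mathbb EY=\mathbb E_\omega\sum_\tau a_\tau g(|B_\tau|).$$
The input $V$ reaches the unique leaf with $B_\tau=\emptyset$, and these leaves contribute $\theta$.

Each tree has at most $\binom{b+k}k$ nonzero leaves with $|B_\tau|=b$. To see this, append yeses to the answer string of each such leaf until it has exactly $k$ of them. The resulting strings are distinct, because no leaf's string is a prefix of another's. The bias bound now follows from (3).

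**Variance.** Fix $S$ and put $s=k+m+1$. Call a nonzero leaf *active* if $T_\tau\subseteq S$ and $|B_\tau\cap S|\le m+1$. Let
$$I_u=\mathbb E_\omega\,\#\{\text{active }\tau:\ u\in(T_\tau\cup B_\tau)\cap S\}.$$
Only the leaves counted by $I_u$ have terms that can change when $u$ is removed from $S$. Thus
$$|Y(S)-Y(S\setminus\{u\})|\le2p^{-k}\|h\|_\infty I_u.$$

A uniformly random subset $X$ of $S$ reaches each active leaf with probability at least $2^{-s}$. This has two consequences. First, $I_u\le2^s\lambda$. Second, each tree has at most $2^s$ active leaves, so $\sum_uI_u\le s2^s$. By Efron–Stein, Lemma 6 and (1),
$$\operatorname{Var}Y\le4p^{-2k}\|h\|_\infty^2\,s4^s\lambda\le e^{Ck\kappa}\lambda.\qquad∎$$

## 4. Upper bounds

In proving the upper bound of Theorem 1, we may assume that $N$ is large and that $\kappa/\log N$ is below a small constant. Otherwise $R\le1$ suffices.

### 4.1 Components when $d\le\sqrt N$

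Use the following tree. Choose $v\in V$ uniformly, and output $0$ if $v\notin X$. Otherwise explore the component of $v$ in $G[X]$, asking about the neighbours of the vertices found so far. Output $0$ as soon as $k+1$ vertices have been found. If the search ends with a component $T$ of size at most $k$, output $1/|T|$.

For a given $v$, the nonzero leaves correspond bijectively to the connected sets $T\ni v$ with $|T|\le k$. At such a leaf, $T_\tau=T$ and $B_\tau=\partial T$. Therefore $NY$ equals
$$\widehat{\mathrm{cc}}=\sum_{\substack{T\subseteq S\text{ connected}\\|T|\le k}}p^{-|T|}\,h(|\partial T\cap S|),\tag{4}$$
which is a function of $G[S]$. For later use, the leaf count in Proposition 7 also gives
$$\sum_{\substack{T\ni v\text{ connected}\\|T|\le k,\ \partial T\ne\emptyset}}|g(|\partial T|)|\le2^{-k}\qquad\text{for every }v.\tag{5}$$

Here $N\theta$ is the number of components of size at most $k$, which is within $N/k$ of $\mathrm{cc}(G)$. A vertex $u$ lies in $T\cup\partial T$ for at most $d$ components $T$ of $G[X]$. So the revealment is at most $kd/N$, and
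$$N^{-1}\|\widehat{\mathrm{cc}}-\mathrm{cc}(G)\|_2\le\frac1k+2^{-k}+e^{Ck\kappa}\sqrt{d/N}.$$
Take $k=\lfloor c_1\log N/\kappa\rfloor$ with $c_1$ small. The last term is then at most $N^{-1/8}$, which proves $R\le C\kappa/\log N$.

The nonzero terms of (4) can be listed by branching to depth $k+m=O(\log N)$ from each sampled vertex. So the estimator is computable in polynomial time.

### 4.2 Components when $d>\sqrt N$

We now treat high-degree vertices separately. By (2), $\kappa\asymp1/p$ and $p\ge c/\log N$. Set
$$k=\lfloor c_1p\log N\rfloor,\qquad \ell=\lfloor c_1p\log(N/d)\rfloor\le k.$$
If $\ell=0$, the claimed bound is trivial, so assume $\ell\ge1$.

Apply Lemma 6 with degree bound $\infty$, once with parameter $k$ and once with parameter $\ell$. Call the results $(h_1,g_1,m_1)$ and $(h_2,g_2,m_2)$. Choose $c_1$ so small that the factors $e^{Ck/p}$ and $e^{C\ell/p}$ below are at most $N^{0.01}$ and $(N/d)^{1/2}$, respectively.

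For $H\subseteq V$, define
$$Y_H=\sum_{\substack{T\subseteq S\setminus H\text{ connected}\\|T|\le k}}p^{-|T|}\,h_1\big(|(\partial T\cap S)\setminus H|\big)\,h_2\big(|\partial T\cap S\cap H|\big).$$
Draw $\xi$ uniformly from $[\sqrt N,2\sqrt N]$, independently of $S$. Write $\deg_Sv$ for the number of neighbours of $v$ in $S$, and put
$$H=\{v:\deg v>\xi\},\qquad\hat H=\{v\in S:\deg_Sv>p\xi\}.$$
Our estimator is $Y_{\hat H}$.

**Replacing $\hat H$ by $H$.** By Hoeffding's inequality, with probability at least $1-1/N$ the following hold for all $v$:

- if $\deg v\le3\sqrt N$, then $|p^{-1}\deg_Sv-\deg v|\le N^{1/3}$;
- if $\deg v>3\sqrt N$, then $p^{-1}\deg_Sv>2\sqrt N$.

Given such an $S$, each sampled vertex is misclassified with probability at most $N^{-1/6}$ over $\xi$.

Put $s=k+m_1+m_2$. Only connected sets $T\subseteq S$ with $|T|\le k$ and $|\partial T\cap S|\le m_1+m_2$ contribute to $Y_H$ or $Y_{\hat H}$. There are at most $N2^s$ such sets, since each is a component of a uniformly random induced subgraph of $G[S]$ with probability at least $2^{-s}$.

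Each term is at most $e^{Ck/p}$ in absolute value. It is the same in both sums unless one of at most $s$ sampled vertices is misclassified. Minkowski's inequality, applied conditionally on $S$, gives
$$\|Y_{\hat H}-Y_H\|_2\le Ne^{Ck/p}\big(N^{-1/12}+N^{-1/2}\big)\le2N^{0.93}.$$
From now on fix $\xi$, and hence $H$.

**Variance from low-degree vertices.** Condition on $S\cap H$. Apply Proposition 7, with degree bound $\infty$, to the tree of Section 4.1 on $G-H$. The root is still uniform in $V$, with output $0$ if it lies in $H$. Change the output at $T$ to
$$\frac{h_2(|\partial T\cap S\cap H|)}{|T|\,\|h_2\|_\infty}.$$
Degrees in $G-H$ are at most $2\sqrt N$, so the revealment is at most $2k/\sqrt N$. Thus
$$\operatorname{Var}(Y_H\mid S\cap H)\le e^{Ck/p}N^{3/2}\le N^{1.51}.$$

**Variance from high-degree vertices.** The conditional mean of $Y_H$ is
$$Z=\sum_Ta_T\,h_2(|\partial T\cap S\cap H|),\qquad a_T=g_1(|\partial T\setminus H|),$$
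where $T$ ranges over the connected subsets of $V\setminus H$ of size at most $k$. By (5) in $G-H$, we have $\sum_{T\ni v}|a_T|\le2$ for every $v$.

Let $J_u$ be the sum of $|a_T|$ over those $T$ with $u\in\partial T\cap S\cap H$ and $|\partial T\cap S\cap H|\le m_2+1$. Removing $u$ from $S$ changes $Z$ by at most $2\|h_2\|_\infty J_u$. Each such $T$ contains a neighbour of $u$, so $J_u\le2d$. Also $\sum_uJ_u\le2N(m_2+1)$. By Efron–Stein,
$$\operatorname{Var}Z\le e^{C\ell/p}Nd\le N^2(d/N)^{1/2}.$$

**Bias.** We have $\mathbb EZ=\sum_Ta_T\,g_2(|\partial T\cap H|)$. The sets $T$ fall into three classes.

- If $\partial T=\emptyset$, the term is $1$. These sets are exactly the components of $G$ of size at most $k$, since such components avoid $H$.
- If $\emptyset\ne\partial T\subseteq H$, then $T$ is a component of $G-H$. There are at most $N$ such sets, and each term has absolute value at most $2^{-\ell}$.
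- The remaining terms have total absolute value at most $N2^{-k}$, by (5) and $|g_2|\le1$.

Altogether,
$$R\le C\big(k^{-1}+2^{-\ell}+(d/N)^{1/4}+N^{-0.07}\big)\le C\Big(\frac\kappa{\log N}+(d/N)^{c/\kappa}\Big).$$
This completes the upper bound in Theorem 1. ∎

### 4.3 Proof of Theorem 3(1)

We turn the crawler into a decision tree that runs it on $G[X]$. The seed consists of:

- the crawler's internal coins;
- independent uniform vertices $v_1,\dots,v_k\in V$;
- for each vertex $x$, independent uniform orderings $\pi_{x,0},\dots,\pi_{x,k}$ of its neighbours in $G$.

The $j$th query of type (a) returns $v_j$ if $v_j\in X$, and otherwise aborts with output $0$. The $j$th query of type (b) at $x$ scans $\pi_{x,j}$ up to its first member of $X$. The $j$th query of type (c) at $x$ scans $\pi_{x,0}$ up to its $j$th member of $X$. Membership answers are remembered.

Each query produces at most one new yes and at most $d$ noes. On the input $V$, the expected output is $\mathcal A(G)$.

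**The statistic $Y$ is observable.** Prune the tree by answering no for every $u\notin S$. The surviving leaves are those with $T_\tau\subseteq S$, and their remaining no-sets are $B_\tau\cap S$. The pruned tree is the same simulation performed in $G[S]$. The inherited orderings are independent and uniform. Each $v_j$ equals any given vertex of $S$ with probability $1/N$, and otherwise causes an abort. So $Y$ is determined by $G[S]$ and the known parameters.

**The revealment is at most $k3^kd/N$.** A vertex $u$ is asked about on the input $X$ exactly when it is asked about on $X\cup\{u\}$. So assume $u\in X$. If $u$ is asked about, it is then returned to the crawler.

Tracing back first discoveries gives a simple path $x_0,\dots,x_r=u$ in $G[X]$. Here $x_0=v_j$ for some $j$, and $x_{i+1}$ is the answer to the $j_i$th query of type (b), or of type (c), at $x_i$. The $x_i$ are distinct, so $\sum_ij_i\le k$. The number of possible sequences of types and indices is at most
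$$1+\sum_{n=1}^k2\cdot3^{n-1}=3^k.$$

Fix $j$ and such a sequence. By independence of the orderings, a given path occurs with probability at most $N^{-1}\prod_{i<r}(\deg_Xx_i)^{-1}$. Let $\Pi$ be the random-walk matrix on the non-isolated vertices of $G[X]$. For $r\ge1$, the sum over paths ending at $u$ is at most
$$\frac1N\sum_x\Pi^r(x,u)\le\frac1N\sum_x(\deg_Xx)\,\Pi^r(x,u)=\frac{\deg_Xu}N\le\frac dN.$$
For $r=0$ it is $1/N$. This proves the revealment bound.

Finally, put $K=\lfloor c_1\log(N/d)/\kappa\rfloor$ with $c_1$ small. A crawler with $k\le K$ queries is also a $K$-query crawler. Proposition 7, with parameter $K$, bounds the error by
$$2^{-K}+e^{CK\kappa}\sqrt{d/N}\le2^{-K}+(d/N)^{1/4}\le3(d/N)^{c/\kappa}.\qquad∎$$

### 4.4 The upper bound in Theorem 4

We use a result of Kong and Valiant [16, Proposition 1]. If the first $k$ moments of two probability measures on $[-1,1]$ differ by at most $\delta$ each, then their $W_1$ distance is at most $C/k+C\sqrt k\,3^k\delta$.

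The $j$th moment of $\sigma_G$ is the $j$-step return probability from a uniform vertex. This is the value of a $(j+1)$-query crawler.

Take $k=\lfloor c_1\log(N/d)/\kappa\rfloor$; the case $k=0$ is trivial. For $c_1$ small enough, Theorem 3(1) estimates each of the first $k$ moments with root mean squared error at most $3\cdot10^{-k}$. Let $\hat\sigma$ be a probability measure on $[-1,1]$ that minimizes the largest discrepancy from these estimates. The largest difference between the first $k$ moments of $\hat\sigma$ and $\sigma_G$ has expectation at most $6k10^{-k}$. Hence $\mathbb EW_1(\hat\sigma,\sigma_G)\le C/k$. ∎

## 5. Lower bounds

For a signed measure, $\|\cdot\|$ denotes the sum of the absolute values of its masses.

For bounded $N$, compare the empty graph with a graph having one edge. Their samples are within $p^2\le1/4$ in total variation, which gives the lower bounds of Theorems 1 and 4. So assume that $N$ is large.

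**Lemma 8.** For every integer $r\ge0$ and every $z\in[0,1]$, there are reals $\alpha_0,\dots,\alpha_r$ with $\sum_j|\alpha_j|\le12$ such that
$$f(z)=\sum_{j=0}^r\alpha_jf(1+j^2)$$
for all polynomials $f$ of degree at most $r$.

*Proof.* The Lagrange coefficients satisfy $|\alpha_j|\le\prod_{i\ne j}(1+i^2)/|i^2-j^2|$, where $0\le i\le r$. Let
$$\beta=\prod_{i\ge1}(1+i^{-2})=\frac{\sinh\pi}\pi.$$
Then $|\alpha_0|\le\beta$. For $j\ge1$,
$$\prod_{i\ne j}|i^2-j^2|=\tfrac12(r-j)!\,(r+j)!\ge\tfrac12(r!)^2,$$
so $|\alpha_j|\le2\beta/(1+j^2)$. The sum is at most $\beta\pi\coth\pi=\cosh\pi<12$. ∎

### 5.1 Hiding the length of a cycle

Write $C_k$ for the $k$-cycle and $2C_k$ for two disjoint copies of it.

**Proposition 9.** For large $N$, there is a positive multiple $k$ of $4$, with $k\le C\max\{1,\log N/\kappa\}$, that has the following property. Let $F$ be a graph parameter that is additive over disjoint unions and satisfies
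$$|F(G)|\le2|V(G)|\ \text{ for all }G,\qquad\gamma:=|F(2C_k)-F(C_{2k})|\ge\tfrac13.$$
Then every estimator of $F$ has error at least $c\gamma N/k$, with probability at least $1/3$, on some $N$-vertex graph of maximum degree at most $d$.

*Proof.* The value of $k$ is chosen in Step 3.

**Step 1: a signed measure.** Put
$$A=10^5,\qquad c_2=\frac1{2e^3A},\qquad r=\lfloor c_2\min\{t,\log N\}\rfloor.$$
If $r=0$, set $\nu=0$ and $\bar x=1$. Otherwise apply Lemma 8 with $z=1/A$, and set
$$\nu=\sum_{j=0}^r\frac{\alpha_j}{A(1+j^2)}\,\delta_{A(1+j^2)},\qquad\bar x=A(1+r^2).$$
In both cases, $\nu$ is supported on $\{1,\dots,\bar x\}$, and
$$\|\nu\|\le\frac{12}A,\qquad\sum_xx|\nu(x)|\le12,\qquad2\bar x\le d,\qquad\bar x\le C\log^2N.$$

Let $\psi=\delta_1-\nu$. If $r\ge1$, then $\psi$ annihilates every polynomial $f$ of degree at most $r+1$ with $f(0)=0$. This follows by applying Lemma 8 to $f(Ay)/(Ay)$.

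For $I\subseteq[k]$, let $\mu_I$ be the product measure with factor $\nu$ in the coordinates of $I$ and factor $\psi$ elsewhere. The sum of all the $\mu_I$ is the point mass at $\mathbf 1=(1,\dots,1)$. Define
$$\mu=\sum_{|I|\le k/2}\mu_I.$$
Write $|x|=\sum_ix_i$. Each omitted term has at least $k/2+1$ factors $\nu$. Every factor has norm at most $2$ and first absolute moment at most $13$. Therefore, for $k\ge4$,
$$\sum_x|x|\,\big|\mu(x)-\delta_{\mathbf 1}(x)\big|\le13k\,4^k(12/A)^{k/2}\le0.01.\tag{6}$$
In particular, $0.99\le\|\mu\|\le1.01$.

**Step 2: two random blocks.** Given $x\in\{1,\dots,\bar x\}^k$, take disjoint independent sets $V_{i,s}$ of size $x_i$, for positions $i\in[k]$ and layers $s\in\{0,1\}$. Join $V_{i,s}$ completely to $V_{i+1,s}$ for $i<k$. Complete the graph in one of two ways:

- in $U_x$, join $V_{k,s}$ completely to $V_{1,s}$;
- in $U'_x$, join $V_{k,s}$ completely to $V_{1,1-s}$.

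Both graphs have $2|x|$ vertices and maximum degree at most $2\bar x\le d$. Moreover, $U_{\mathbf 1}=2C_k$ and $U'_{\mathbf 1}=C_{2k}$.

Draw $x$ from $|\mu|/\|\mu\|$. A *plus block* is $U_x$ if $\mu(x)>0$ and $U'_x$ otherwise. A *minus block* makes the opposite choice. The two kinds of block have the same size distribution, with mean at most $3k$ by (6). Also by (6), their expected $F$-values differ by
$$\frac1{\|\mu\|}\Big|\sum_x\mu(x)\big(F(U_x)-F(U'_x)\big)\Big|\ge\frac{\gamma-0.08}{1.01}\ge\frac\gamma2.\tag{7}$$

**Step 3: the sampled blocks are indistinguishable.** Pad a block by adding $2(\bar x-x_i)$ isolated vertices at each position $i$. Every position then has $2\bar x$ vertices.

Let $(a_i,b_i,e_i)$ be the numbers of sampled vertices in $V_{i,0}$, in $V_{i,1}$, and in the padding at position $i$. These triples are independent. For either type of graph, $U$ or $U'$, they determine the sampled graph up to isomorphism, by a rule that does not involve $x$. Let $Q_{x_i}$ be the law of the $i$th triple restricted to the event $a_i+b_i\ge1$. It is a sub-probability measure.

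Suppose that $a_i=b_i=0$ for some $i$, and take the first such $i$. Exchanging the two layers at all later positions preserves the law of the triples and turns the sample of $U'_x$ into a sample of $U_x$. So the two sampling laws agree on this event. It follows that the total variation distance between the samples of a padded plus block and a padded minus block is at most $\zeta/\|\mu\|$, where
$$\zeta=\Big\|\sum_x\mu(x)\,Q_{x_1}\otimes\dots\otimes Q_{x_k}\Big\|.$$
We claim that
$$\zeta\le\exp\big(-ck\min\{\kappa,\log N\}\big).\tag{8}$$

If $r=0$, then $t<1/c_2$, so $\kappa\le C\log(1/p)$ by (1). In this case $\zeta=(1-q^2)^k\le p^{k/3}$, which gives (8).

Now let $r\ge1$. Consider one position with class size $y$, and condition on exactly $n$ of its $2\bar x$ vertices being sampled. A triple $(a,b,e)$ with sum $n$ has conditional probability
$$\binom ya\binom yb\binom{2\bar x-2y}e\Big/\binom{2\bar x}n.$$
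This is a polynomial in $y$ of degree at most $n$, and it vanishes at $y=0$ if $a+b\ge1$. So $\psi$ annihilates it when $n\le r+1$. The law of $n$ does not depend on $y$. Hence
$$\eta:=\Big\|\sum_y\psi(y)Q_y\Big\|\le2\,\mathbb P\big(\mathrm{Bin}(2\bar x,p)\ge r+2\big)\le2\Big(\frac{2e\bar xp}{r+2}\Big)^{r+2}\le2\Big(\frac{pt}{e^2}\Big)^{r+2}.$$
The last step uses $\bar x/(r+2)\le Ar\le Ac_2t$. Since $pt\le1$, we get $4\eta\le(pt/e)^r$.

Every term of $\mu$ has at least $k/2$ factors $\psi$, and $\|\nu\|\le1$. Thus
$$\zeta\le2^k\eta^{k/2}\le(pt/e)^{rk/2}.$$
By (1), this gives (8).

Choose $k=4\lceil C\max\{1,\log N/\kappa\}\rceil$, with $C$ large enough that $\zeta/\|\mu\|\le N^{-2}$. Then $k\le C\log N$ and $k\bar x\le C\log^3N$.

**Step 4: graphs on exactly $N$ vertices.** Take $M=\lfloor N/(6k)\rfloor$ independent unpadded blocks, either all plus or all minus. Add isolated vertices to reach $N$ vertices. If the blocks already have more than $N$ vertices, use the empty graph instead.

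The total block size has mean at most $N/2$, and each block has size at most $2k\bar x$. By Hoeffding's inequality, the total exceeds $N-2k\bar x$ with probability at most $N^{-2}$. This holds whatever the signs of the blocks.

Change the blocks from plus to minus one at a time. At each step, condition on all the other blocks. Except with probability $N^{-2}$, they leave room for $2k\bar x$ more vertices. The graph is then the disjoint union of a fixed graph and the padded version of the block being changed. By Step 3, each change moves the law of $G[S]$ by at most $2N^{-2}$ in total variation. So the observation laws under the two priors are within $2/N$.

Unless the blocks overflow,
$$F(G)=NF(K_1)+\sum_{\text{blocks }U}\big(F(U)-|V(U)|F(K_1)\big),$$
where $K_1$ is a single vertex. The sum has standard deviation at most $8k\bar x\sqrt M=o(M)$. By (7), its means under the two priors differ by at least $\gamma M/2$.

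Suppose an estimator had error below $\gamma M/8$ with probability above $2/3$ on every graph. It would distinguish the two priors with each error probability at most $1/3+o(1)$. This contradicts the total variation bound. ∎

### 5.2 Three applications

**Components.** Take $F=\mathrm{cc}$, so that $\gamma=1$. This gives
$$R\ge c\min\{1,\kappa/\log N\}.\tag{9}$$

**Theorem 3(2).** Let $F$ count the vertices in components isomorphic to $C_k$, so that $\gamma=2k$. The ratio $F/N$ is the value of a crawler with at most $3k+1$ queries, which reads up to three entries of each list it visits. By Proposition 9, every estimator of $F/N$ has worst-case error at least $c$.

**The lower bound in Theorem 4.** Let $f(y)$ be the distance from $y$ to the set $\{\cos(2\pi j/k):j\in\mathbb Z\}$. Let $F(G)$ be the sum of $f$ over the random-walk eigenvalues of $G$. Then $F$ is additive, $0\le F(G)\le2|V(G)|$, and $F(2C_k)=0$.

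There are at least $k/4$ odd integers $j\in[k/4,3k/4]$. For each of them, $\cos(\pi j/k)$ is a double eigenvalue of $C_{2k}$, and
$$f\big(\cos(\pi j/k)\big)\ge2\sin\frac\pi{2k}\sin\frac\pi8\ge\frac3{4k}.$$
Hence $\gamma\ge3/8$. Since $f$ is $1$-Lipschitz,
$$W_1(\hat\sigma,\sigma_G)\ge\Big|\int f\,d\hat\sigma-\frac{F(G)}N\Big|.$$
Proposition 9 gives the bound $c/k$. This completes Theorems 3 and 4. ∎

### 5.3 The cost of high degrees

To finish Theorem 1, we show that $R\ge c(d/N)^{C/\kappa}$, where we may take $C\ge1$.

If $\kappa>\log N$, this follows from (9). It also follows from (9) if $d\le\sqrt N$, because then
$$(d/N)^{1/\kappa}\le e^{-\log N/(2\kappa)}\le\min\{1,2\kappa/\log N\}.$$
So assume the hypotheses of (2). Since $1/\kappa\ge p$, it suffices to prove $R\ge c(d/N)^{Cp}$.

Set
$$r=\max\{1,\lfloor1/(e^2p)\rfloor\}-1,\qquad w=1+r^2,\qquad k=\lceil C(1+p\log(N/d))\rceil.$$
Apply Lemma 8 with $z=0$. The measure $\chi=\delta_0-\sum_j\alpha_j\delta_{1+j^2}$ on $\{0,\dots,w\}$ annihilates all polynomials of degree at most $r$. The product $\chi^{\otimes k}$ has total mass $0$, norm at most $13^k$, and mass $1$ at the origin. Normalize its positive and negative parts to probability measures $P_+$ and $P_-$. Then
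$$P_+(0)\ge2\cdot13^{-k},\qquad P_-(0)=0.$$

Build $M=\lfloor N/d\rfloor$ independent blocks. Each has $k$ groups of $w$ *hubs*, and $\lfloor d/2\rfloor$ *ordinary* vertices. Each ordinary vertex independently draws $x$ from $P_+$ under the first prior, and from $P_-$ under the second. For each $i$, it is then joined to an independent uniformly random $x_i$-subset of group $i$. There are no other edges.

Since $kw\le C\log^3N\le d/2$, each block has at most $d$ vertices. Add isolated vertices to reach $N$.

Condition on $S$. If fewer than $k(r+1)$ hubs of a block are sampled, some group $i$ has at most $r$ sampled hubs. Given $x$, the probability of any adjacency pattern between an ordinary vertex and the sampled hubs is a product over the groups. Its $i$th factor is a polynomial in $x_i$ of degree at most $r$. So $\chi^{\otimes k}$ annihilates this probability, and the sampled block has the same law under both priors.

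The exceptional event for a block has probability
$$\mathbb P\big(\mathrm{Bin}(kw,p)\ge k(r+1)\big)\le e^{-ck/p}.$$
Indeed, for $r\ge1$ it is at most $(ep(r+1))^{k(r+1)}\le e^{-k(r+1)}$. For $r=0$ it equals $p^k\le2^{-k}$, and $p>1/(2e^2)$. With $C$ large in the definition of $k$, the two observation laws are within $Me^{-ck/p}\le1/10$ in total variation.

There are at least $N/8$ ordinary vertices, and at most $Mkw\le C\sqrt N\log^3N$ components contain a hub. Under $P_-$, no ordinary vertex is isolated. Under $P_+$, the number of isolated ordinary vertices is binomial with mean at least $13^{-k}N/4$.

If $13^{-k}\ge1/\log N$, the values of $\mathrm{cc}$ under the two priors are therefore separated by $c\,13^{-k}N$ with probability $1-o(1)$. The testing argument of Proposition 9 gives $R\ge c\,13^{-k}$. If $13^{-k}<1/\log N$, the same bound follows from (9).

Finally, $13^{-k}\ge c(d/N)^{Cp}$. Together with (9), this proves the lower bound in Theorem 1. The last assertion of that theorem follows from $e^{-y}\le1/y$. ∎

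## 6. Proofs of the corollaries

**Corollary 2(1).** Take
$$p=C\Big(\frac1{\varepsilon\log N}+\frac{\log(1/\varepsilon)}{\log(N/d)}\Big).$$
By hypothesis $p\le1/2$. Theorem 1 and $\kappa\le1/p$ give $R\le\varepsilon$.

Conversely, suppose that $R\le\varepsilon$. We may assume $p\le1/2$, since otherwise the required lower bound on $pN$ is immediate. Theorem 1 gives
$$\kappa\le C\varepsilon\log N,\qquad\kappa\le\frac{C\log(N/d)}{\log(1/\varepsilon)}.$$
Since $\varepsilon$ is small and $\sqrt d\ge\log N$, the first inequality and (1) force $t=1/p$. Hence $\kappa\ge(\log2)/p$, and both lower bounds on $p$ follow.

**Corollary 2(2).** Here $R\asymp\min\{1,\kappa/\log N\}$, so the threshold is at $\kappa\asymp\varepsilon\log N$. Substitute this into $p=d^{-1/2}(e^{\kappa/\sqrt d}-1)^{-1}$. ∎

**Corollary 5.** Theorem 1 shows that statements 1 and 3 are equivalent. Theorem 3(1) shows that 3 implies 2.

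For each $k$, a crawler with at most $k^2+1$ queries can output the reciprocal of the component size of a random vertex when that size is at most $k$, and $0$ otherwise. Its value is within $1/k$ of $\mathrm{cc}(G)/N$. So 2 implies 1.

Since $\kappa>1$, statement 3 forces $d=o(N)$. Conversely, if $d=o(N)$, then $p=(\log(N/d))^{-1/2}$ tends to zero and satisfies statement 3. ∎
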